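\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bt}{\mathbf t}

\title{\Large\bfseries A short proof of the second derivative formula for\\
finite size corrections in circular $\beta$ ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For Dyson's circular ensembles ($\beta=1,2,4$), the bulk scaled generating functions of the gap probabilities and spacing distributions have expansions in $1/N^2$. Forrester and Shen found that the first correction is given by a second derivative of the limit, and proved this using $\sigma$-Painlev\'e equations and computer algebra. We deduce it directly from Dyson's correlation kernels, using the fact that a determinant is affine along a matrix of rank one, and a Pfaffian along a matrix of rank two. The argument gives a stronger identity, valid for each $n$-point correlation function. A separate elementary argument gives the same identity for every even $\beta$. This recovers the two-point result of Forrester and Shen, and proves the even $\beta$ case of their conjecture on spacing distributions.
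\end{abstract}

\section{Introduction}

\subsection{Bulk scaling for the circular ensembles}
The circular $\beta$ ensemble consists of $N$ angles with joint density proportional to
\[
\prod_{1\le j<k\le N}|e^{i\theta_k}-e^{i\theta_j}|^\beta .
\]
The values $\beta=1,2,4$ give the circular orthogonal, unitary and symplectic ensembles. We work throughout in the bulk variables $x_j=N\theta_j/2\pi$, in which the density of eigenvalues is one. Write $\rho^N_{(n)}(\bx)$, $\bx=(x_1,\dots,x_n)$, for the $n$-point correlation function. This is $N!/(N-n)!$ times the marginal density of $x_1,\dots,x_n$, and is zero for $n>N$.

Let $E^N(k;s)$ be the probability that $(0,s)$ contains exactly $k$ eigenvalues, and let $p^N(k;s)$ be the density of the distance from an eigenvalue to its $(k+1)$-th neighbour on the right. With $\Sigma_n=\{0<y_1<\dots<y_n<1\}$, inclusion--exclusion gives \cite[\S 8.1]{Fo10}
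\begin{align}
\mathcal E^N(s;\xi)&:=\sum_{k\ge0}(1-\xi)^kE^N(k;s)
=\sum_{n\ge0}(-\xi s)^n\int_{\Sigma_n}\rho^N_{(n)}(s\by)\,d\by,\label{E}\\
\mathcal P^N(s;\xi)&:=\sum_{k\ge0}(1-\xi)^kp^N(k;s)
=\sum_{n\ge0}(-\xi s)^n\int_{\Sigma_n}\rho^N_{(n+2)}(0,s\by,s)\,d\by.\label{P}
\end{align}
We are concerned with the large $N$ expansions
\begin{equation}\label{exp}
\rho^N_{(n)}\sim\sum_{l\ge0}\frac{\rho_{(n),l}}{N^{2l}},\qquad
\mathcal E^N\sim\sum_{l\ge0}\frac{\mathcal E_l}{N^{2l}},\qquad
\mathcal P^N\sim\sum_{l\ge0}\frac{\mathcal P_l}{N^{2l}},
\end{equation}
understood to all orders, and uniformly for bounded $\bx$, $s\ge0$ and $\xi\in\mathbb C$. For $\beta=2$ the terms of order $N^{-2}$ are used to model the spacings of the Riemann zeros at finite height \cite{BBLM06,FM15,BFM17}.

The main theorem of Forrester and Shen \cite[Prop.~2.1 and \S\S 3.1--3.2]{FS25} is that, for $\beta=1,2,4$, these expansions hold with
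\begin{equation}\label{main}
\mathcal E_1(s;\xi)=-\frac{s^2}{6\beta}\frac{d^2}{ds^2}\mathcal E_0(s;\xi),\qquad
\mathcal P_1(s;\xi)=-\frac1{6\beta}\frac{d^2}{ds^2}\Big(s^2\mathcal P_0(s;\xi)\Big).
\end{equation}
Our proof treats the derivatives as being taken with respect to the density of eigenvalues, with the interval held fixed. The limiting process, rescaled to have density $\lambda$, has correlations $\lambda^n\rho_{(n),0}(\lambda\bx)$. We show that
\begin{equation}\label{key}
\rho_{(n),1}(\bx)=-\frac1{6\beta}\,\frac{\partial^2}{\partial\lambda^2}
\Big(\lambda^n\rho_{(n),0}(\lambda\bx)\Big)\Big|_{\lambda=1}
\qquad(n\ge1).
\end{equation}
For $\beta=1,2,4$ this is an identity about finite matrices, and (\ref{main}) follows by summing over $n$.

\subsection{Relation to earlier work}
The only proof of (\ref{main}) known to us is that of \cite{FS25}. For $\beta=2$ it starts from the $\sigma$-Painlev\'e V evaluation of $\mathcal E_0$ \cite{JMMS80}, and from a linear differential equation with Painlev\'e coefficients which determines $\mathcal E_1$ \cite{FM15}. The proposed solution is checked against this equation by computer algebra, and boundary conditions are compared. For $\beta=1,4$ the generating functions are first expressed through those of the orthogonal groups, and the procedure is repeated with the $\sigma$-Painlev\'e III$'$ characterisations of \cite{BFM17}. None of these results is needed below.

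For even $\beta$, the case $n=2$ of (\ref{key}) is obtained in \cite[\S 4]{FS25} from Jack polynomial hypergeometric functions and the expansion of a $\beta$-dimensional integral. The second identity in (\ref{main}) is conjectured there for all $\beta>0$.

Finite rank kernels are an established tool for correction terms at the spectrum edges. Closest in spirit to our argument is Bornemann's note \cite{Bo16}, where a rank one correction to the Bessel kernel is recognised as a first derivative with respect to scale. For the soft edge, where higher derivatives occur, see \cite{Bo24,LMZ26}. The passage from an expansion of a kernel to one of its Fredholm determinant is standard; see \cite[Lemma 2.1]{BFM17}. Our use of two independent endpoints in Section \ref{S2} is modelled on Euler--Maclaurin summation at the Fermi points, as used for finite size energies of quantum gases (see e.g.~\cite{EC16}).

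The differential equation in Section \ref{S4} is a circular form of one due to Kaneko \cite{Ka93}, whose theory was applied to the even $\beta$ correlations in \cite{Fo92}. We derive it by integration by parts in the manner of Aomoto \cite{Ao87}. Differential equations are used to study corrections to edge densities in \cite{FRS26}.

\subsection{Summary of results}
The theorem of Forrester and Shen, together with (\ref{key}), is proved for $\beta=2$ in Section \ref{S2} and for $\beta=1,4$ in Section \ref{S3}. Beyond (\ref{E}) and (\ref{P}), the only inputs from random matrix theory are Dyson's formulas (\ref{det}) and (\ref{pf}).

Section \ref{S4} is not needed for that proof. It establishes (\ref{exp})--(\ref{key}) for all even $\beta$, without Jack polynomials. This extends the two-point result of \cite{FS25} to all $n$, and settles the even $\beta$ case of the conjecture. The remaining values of $\beta$ are not treated.

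\section{The spacing distribution for $\beta=2$}\label{S2}
For $\beta=2$, Dyson's formula \cite{Dy62,Dy70} reads
\begin{equation}\label{det}
\rho^N_{(n)}(\bx)=\det\bigg[\frac{\sin\pi u}{N\sin(\pi u/N)}\bigg]_{j,k=1}^n .
\end{equation}
Here and below, $u$ stands for $x_j-x_k$ in the $(j,k)$ entry or block of a matrix.

For a polynomial function $\Phi$ of a matrix, write $d\Phi_A(B)=\frac{d}{d\eta}\Phi(A+\eta B)|_{\eta=0}$. This is linear in $B$.

\begin{lemma}\label{L}
Let $A(t)$ be a smooth family of square matrices. Suppose either that $\Phi=\det$ and $A'(t)$ has rank at most one, or that $\Phi=\pf$, $A(t)$ is antisymmetric of even size, and $A'(t)$ has rank at most two. Then
\[
\frac{d^2}{dt^2}\Phi(A(t))=d\Phi_{A(t)}\big(A''(t)\big).
\]
\end{lemma}

\begin{proof}
By the chain rule, the two sides differ by $\frac{d^2}{d\eta^2}\Phi(A+\eta A')|_{\eta=0}$. The degree in $\eta$ of $\det(A+\eta A')$ is at most the rank of $A'$, and $\pf^2=\det$. So in both cases $\Phi(A+\eta A')$ has degree at most one.
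\end{proof}

\begin{prop}\label{P2}
For $\beta=2$ the expansions (\ref{exp}) hold, and their first corrections are given by (\ref{main}) and (\ref{key}).
\end{prop}

\begin{proof}
\emph{The correlations.} Introduce the $n\times n$ matrix
\[
A(a,b)=\bigg[\int_a^be^{2\pi ipu}\,dp\bigg]
=\bigg[e^{\pi i(a+b)u}\,\frac{\sin\pi(b-a)u}{\pi u}\bigg].
\]
The matrix in (\ref{det}) tends to $A(-\frac12,\frac12)$ as $N\to\infty$. The phases $e^{\pi i(a+b)(x_j-x_k)}$ cancel from the determinant, so
\begin{equation}\label{ab}
\det A(a,b)=\lambda^n\rho_{(n),0}(\lambda\bx),\qquad\lambda=b-a.
\end{equation}
At $(a,b)=(-\frac12,\frac12)$ we have $(\partial_a^2+\partial_b^2)A=[-4\pi u\sin\pi u]$. Hence the matrix in (\ref{det}) equals
\[
\bigg[\frac{\sin\pi u}{\pi u}+\frac{\pi u\sin\pi u}{6N^2}+{\rm O}(N^{-4})\bigg]
=A-\frac1{24N^2}(\partial_a^2+\partial_b^2)A+{\rm O}(N^{-4}).
\]
Now $\partial_bA=[e^{2\pi ibx_j}e^{-2\pi ibx_k}]$ has rank one, and so does $\partial_aA$. Applying Lemma \ref{L} with $\Phi=\det$ in each of the two variables gives
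\[
\rho_{(n),1}=-\frac1{24}\,d\Phi_A\big(\partial_a^2A+\partial_b^2A\big)
=-\frac1{24}(\partial_a^2+\partial_b^2)\det A .
\]
Both $\partial_a^2$ and $\partial_b^2$ act on (\ref{ab}) as $\partial_\lambda^2$, so this is (\ref{key}).

\emph{Summation.} Fix $R>0$ and regard $h=1/N$ as a complex variable. For $|h|\le1/(4R)$ and complex $|x_j|\le R$, the entries in (\ref{det}) are analytic, even in $h$, and bounded by some $C=C(R)$. By Hadamard's inequality the determinant is at most $(C\sqrt n)^n$ in modulus, while $\Sigma_n$ has volume $1/n!$. Thus the series (\ref{E}) and (\ref{P}), with the determinants inserted for all $n$, converge uniformly for these $h$ and complex $|s|,|\xi|\le R$. By the same bound, the terms with more than $N$ points contribute less than any power of $1/N$. The determinants and the sums are analytic and even in $h$, which gives (\ref{exp}), and the series may be differentiated term by term in $h$ and $s$.

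Substituting (\ref{key}) in each term therefore gives
\begin{equation}\label{sum}
\mathcal E_1(s;\xi)=-\frac1{6\beta}\,\partial_\lambda^2\,\mathcal E_0(\lambda s;\xi)\Big|_{\lambda=1},\qquad
\mathcal P_1(s;\xi)=-\frac1{6\beta}\,\partial_\lambda^2\Big(\lambda^2\mathcal P_0(\lambda s;\xi)\Big)\Big|_{\lambda=1},
\end{equation}
which is (\ref{main}).
\end{proof}

\begin{remark} ${}$\\
1.~The kernel in (\ref{det}) is the $N$-point midpoint rule for $\int_{-1/2}^{1/2}e^{2\pi ipu}\,dp$. The constant $-\frac1{12}$ is thus the Euler--Maclaurin coefficient $-\frac1{24}$, counted once for each endpoint.\\
2.~The same summation applies to the joint density $q^N(s_1,s_2)$ of two consecutive spacings, with $\lambda^3$ in place of $\lambda^2$ in (\ref{sum}). It gives $s\,q_1(rs,s)=-\frac1{12}\frac{d^2}{ds^2}\big(s^3q_0(rs,s)\big)$. Since the ratio $r$ of the spacings has density $\int s\,q^N(rs,s)\,ds$, the $N^{-2}$ term of the integrand is a total derivative. This supplies a mechanism for the cancellation at that order observed by Nishigaki \cite{Ni25}. We do not give the tail estimates needed to integrate the expansion over all $s$.
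\end{remark}

\section{The spacing distributions for $\beta=1$ and $\beta=4$}\label{S3}
For an even function $f$, define the $2n\times2n$ antisymmetric matrices
\[
\mathsf K[f]=\begin{bmatrix}\int_0^uf(v)\,dv&f(u)\\[1mm]-f(u)&-f'(u)\end{bmatrix}_{j,k=1}^n,
\qquad
Z=\delta_{\beta,1}\begin{bmatrix}-\frac12\sgn u&0\\[1mm]0&0\end{bmatrix}_{j,k=1}^n .
\]
Note that $\mathsf K$ is linear in $f$. In bulk variables with $|x_j-x_k|<N$, Dyson's formulas for $\beta=1$ and $4$ (\cite{Dy70}, \cite[Ch.~11]{Me04}) read, for either parity of $N$,
\begin{equation}\label{pf}
\rho^N_{(n)}(\bx)=\pf\big(\mathsf K[S^N]+Z\big),\qquad
S^N(u)=\frac{\sin(\sqrt\beta\,\pi u)}{\sqrt\beta\,N\sin(\pi u/N)} .
\end{equation}

\begin{prop}\label{P3}
For $\beta=1$ and $4$ the expansions (\ref{exp}) hold, and their first corrections are given by (\ref{main}) and (\ref{key}).
\end{prop}

\begin{proof}
For $\lambda>0$ put
\[
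S_\lambda(u)=\frac{\sin(\sqrt\beta\,\pi\lambda u)}{\sqrt\beta\,\pi u},\qquad
A(\lambda)=\mathsf K[S_\lambda]+Z .
\]
We have $S^N=\big(1+\frac{\pi^2u^2}{6N^2}+{\rm O}(N^{-4})\big)S_1$, locally uniformly for complex $u$, and $\partial_\lambda^2S_\lambda=-\beta\pi^2u^2S_\lambda$. Hence
\begin{equation}\label{A2}
\mathsf K[S^N]+Z=A(1)-\frac1{6\beta N^2}A''(1)+{\rm O}(N^{-4}).
\end{equation}
Since $S_\lambda(u)=\lambda S_1(\lambda u)$, the matrix $A(\lambda)$ is obtained from $A(1)$ by replacing $\bx$ by $\lambda\bx$ and multiplying the even numbered rows and columns by $\lambda$. So $\pf A(\lambda)=\lambda^n\rho_{(n),0}(\lambda\bx)$.

With $\omega=\sqrt\beta\,\pi\lambda$ we have $\partial_\lambda S_\lambda=\cos\omega u$, and the $(j,k)$ block of $A'(\lambda)$ is
\[
\begin{bmatrix}\omega^{-1}\sin\omega u&\cos\omega u\\-\cos\omega u&\omega\sin\omega u\end{bmatrix}
=\frac{v_jw_k^T-w_jv_k^T}{\omega},\qquad
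v_j=\begin{bmatrix}\sin\omega x_j\\-\omega\cos\omega x_j\end{bmatrix},\quad
w_j=\begin{bmatrix}\cos\omega x_j\\\omega\sin\omega x_j\end{bmatrix}.
\]
Thus $A'(\lambda)$ has rank at most two. By (\ref{A2}) and Lemma \ref{L} with $\Phi=\pf$,
\[
\rho_{(n),1}=-\frac1{6\beta}\,d\Phi_{A(1)}\big(A''(1)\big)
=-\frac1{6\beta}\,\frac{d^2}{d\lambda^2}\pf A(\lambda)\Big|_{\lambda=1},
\]
which is (\ref{key}).

In (\ref{E}) and (\ref{P}) the points are ordered, so $Z$ is a constant matrix and all entries extend analytically in $s$ and $h=1/N$. They are even in $h$, and Hadamard's inequality gives $|\pf|=|\det|^{1/2}\le(C\sqrt{2n})^n$. The summation step of Proposition \ref{P2} now applies unchanged.
\end{proof}

\section{Correlations and spacing distributions for even $\beta$}\label{S4}
\subsection{A differential equation}
Let $\beta=2\kappa$ with $\kappa$ a positive integer. For $N\ge n\ge1$ put $M=N-n$, $m=\beta n$ and $\epsilon=\pi/N$. Define $G(\bt)$, $\bt=(t_1,\dots,t_m)$, by $G(\mathbf 0)=1$ and
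\[
G(\bt)\propto\int_{[0,N]^M}W\,d\by,\qquad
W=\prod_{a=1}^m\prod_{l=1}^M\sin\epsilon(t_a-y_l)\prod_{1\le k<l\le M}\sin^\beta\epsilon(y_l-y_k).
\]
As $m$ and $\beta$ are even, $W$ has period $N$ in each $y_l$. So $G$ is entire, symmetric and translation invariant, the last meaning that $\sum_a\partial_aG=0$, where $\partial_a=\partial/\partial t_a$.

Let $\bt(\bx)$ consist of $\beta$ copies of each of $x_1,\dots,x_n$. The definition of the correlations gives
\begin{equation}\label{rhoG}
\rho^N_{(n)}(\bx)=\alpha_nB_n\prod_{j<k}\Big(\frac{\sin\epsilon(x_j-x_k)}{\epsilon}\Big)^\beta\,G(\bt(\bx)),
\end{equation}
with the constants
\[
\alpha_n=(2\pi\kappa)^{\kappa n(n-1)}\prod_{k=0}^{n-1}\frac{\kappa!\,(\kappa k)!}{(\kappa n+\kappa k)!},\qquad
B_n=\prod_{k=1}^{n-1}\prod_{l=1}^{\kappa k}\Big(1-\frac{l^2}{\kappa^2N^2}\Big).
\]
These are computed, as in \cite[\S 4.2]{FS25}, from the Morris integral \cite[Eq.~(4.4)]{Fo10}
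\[
I_M(a):=\int_{[0,2\pi]^M}\prod_l|1-e^{i\theta_l}|^{2a}\prod_{k<l}|e^{i\theta_l}-e^{i\theta_k}|^{2\kappa}\frac{d\boldsymbol\theta}{(2\pi)^M}
=\prod_{j=0}^{M-1}\frac{(\kappa j+2a)!\,(\kappa j+\kappa)!}{((\kappa j+a)!)^2\,\kappa!}.
\]
Indeed, the constant in (\ref{rhoG}) is $(2\epsilon)^{\kappa n(n-1)}$ times
\[
\frac{N!}{M!\,N^n}\frac{I_M(\kappa n)}{I_N(0)}
=\prod_{k=0}^{n-1}\frac{\kappa!\,(\kappa k)!}{(\kappa n+\kappa k)!}\,
\frac{(N-k)\,(\kappa N+\kappa k)!}{N\,(\kappa N-\kappa k)!},
\]
and the last fraction equals $\prod_{l=1}^{\kappa k}(\kappa^2N^2-l^2)$.

\begin{lemma}
We have
\begin{equation}\label{pde}
\Big(\kappa\partial_1^2+\sum_{b=2}^m\epsilon\cot\big(\epsilon(t_1-t_b)\big)(\partial_1-\partial_b)+\kappa(\pi^2-n^2\epsilon^2)\Big)G=0 .
\end{equation}
\end{lemma}

\begin{proof}
Rescale all variables to remove $\epsilon$, and put $c_l=\cot(t_1-y_l)$. Then
\[
\frac1W\sum_l\frac{\partial(c_lW)}{\partial y_l}
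=M-\sum_{b\ge2}\sum_lc_l\cot(t_b-y_l)+\kappa\sum_{k\ne l}(c_l-c_k)\cot(y_l-y_k).
\]
The addition formula for the cotangent gives
\begin{align*}
-c_l\cot(t_b-y_l)&=1+\cot(t_1-t_b)\big(c_l-\cot(t_b-y_l)\big),\\
(c_l-c_k)\cot(y_l-y_k)&=1+c_kc_l .
\end{align*}
Also $\partial_aW/W=\sum_l\cot(t_a-y_l)$ and $\partial_1^2W/W=\sum_{k\ne l}c_kc_l-M$. Therefore
\[
\sum_l\frac{\partial(c_lW)}{\partial y_l}
=\Big(\kappa\partial_1^2+\sum_{b\ge2}\cot(t_1-t_b)(\partial_1-\partial_b)+mM+\kappa M^2\Big)W .
\]
The left side integrates to zero, since $c_lW$ is smooth and periodic. Finally $mM+\kappa M^2=\kappa(N^2-n^2)$, and undoing the rescaling gives (\ref{pde}).
\end{proof}

\subsection{Evenness in $N$ and the first correction}
We first work with Taylor coefficients in $\bx$, leaving error terms to the next subsection.

\begin{prop}\label{P4a}
Let $\beta$ be even. The homogeneous part of degree $d$ in the Taylor series of $\rho^N_{(n)}(\bx)$ is given, for all $N\ge1$, by an even polynomial in $1/N$ of degree at most $d$. The power series $\rho_{(n),l}$ obtained by collecting the coefficients of $N^{-2l}$ satisfy (\ref{key}).
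\end{prop}

\begin{proof}
Let $V$ be the space of symmetric, translation invariant formal power series in $\bt$, and put
\[
L=\kappa\partial_1^2+\sum_{b\ge2}\frac1{t_1-t_b}(\partial_1-\partial_b).
\]

\emph{Uniqueness.} We claim that $LF\ne0$ for every nonconstant homogeneous $F\in V$. Write $F=t_1^rH+(\text{lower powers of }t_1)$, where $H(t_2,\dots,t_m)\ne0$ has degree $q$. By symmetry $r\ge1$ and $q\le(m-1)r$. By translation invariance $\sum_{b\ge2}(\partial_1-\partial_b)F=m\partial_1F$. Expanding $1/(t_1-t_b)$ for large $t_1$ then gives
\[
LF=\big(\kappa r(r-1)+mr-q\big)t_1^{r-2}H+{\rm O}(t_1^{r-3}),
\]
and the bracket is at least $r$. This proves the claim.

\emph{Evenness.} Let $G^{[d]}\in V$ be the part of $G$ of degree $d$, so that $G^{[0]}=1$. Insert $\epsilon\cot\epsilon u=1/u-\epsilon^2u/3-\cdots$ in (\ref{pde}). This expresses $LG^{[d]}$ linearly, by operators independent of $N$, in terms of $G^{[d-2]}$ and the $\epsilon^{2k}G^{[d-2k]}$ with $k\ge1$. For $d\ge1$ the claim provides a left inverse of $L$ in degree $d$. By induction, $G^{[d]}$ is an even polynomial in $1/N$ of degree at most $d$.

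The factor $B_n$ is an even polynomial in $1/N$ of degree $\kappa n(n-1)$, which is also the degree in $\bx$ of $\Delta=\prod_{j<k}(x_j-x_k)^\beta$. So the first assertion follows from (\ref{rhoG}) when $N\ge n$. It remains true for $N<n$, where both $B_n$ and $\rho^N_{(n)}$ vanish.

\emph{The first correction.} Write $G=G_0+N^{-2}G_1+\cdots$ with $G_l\in V$, and put
\[
D=\sum_at_a\partial_a,\qquad T=\sum_b(t_1-t_b),\qquad Q=\sum_{a<b}(t_a-t_b)^2,\qquad\nu=n+\kappa n(n-1).
\]
On $V$ we have $\sum_b(t_1-t_b)(\partial_1-\partial_b)=T\partial_1+D$. So the first two orders of (\ref{pde}) are
\[
(L+\kappa\pi^2)G_0=0,\qquad
(L+\kappa\pi^2)G_1=\frac{\pi^2}3\big(T\partial_1+D+3\kappa n^2\big)G_0 .
\]
We show that
\begin{equation}\label{G1}
12\kappa\,G_1=\big(\pi^2Q-D(D+2\nu-1)\big)G_0 .
\end{equation}
We have $LD=(D+2)L$ and $LQ-QL=4\kappa T\partial_1+2(m-1)(m+\kappa)$. Hence $L+\kappa\pi^2$ maps the right side of (\ref{G1}) to
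\[
\pi^2\big(4\kappa T\partial_1+2(m-1)(m+\kappa)+\kappa(4D+4\nu+2)\big)G_0
=4\kappa\pi^2\big(T\partial_1+D+3\kappa n^2\big)G_0,
\]
which is also the image of the left side. The difference of the two sides lies in $V$ and has no constant term. If it were nonzero, its lowest homogeneous part would be annihilated by $L$, contrary to the claim. This proves (\ref{G1}).

The other factors in (\ref{rhoG}) expand as
\[
B_n=1-\frac{\nu(\nu-1)}{12\kappa N^2}+\cdots,\qquad
\prod_{j<k}\Big(\frac{\sin\epsilon(x_j-x_k)}{\epsilon}\Big)^\beta
=\Delta\Big(1-\frac{\pi^2Q(\bt(\bx))}{12\kappa N^2}+\cdots\Big),
\]
because $\sum_{k<n}\sum_{l\le\kappa k}l^2=\kappa\nu(\nu-1)/12$ and $Q(\bt(\bx))=\beta^2\sum_{j<k}(x_j-x_k)^2$. The terms containing $Q$ cancel, leaving
\[
\rho_{(n),1}(\bx)=-\frac{\alpha_n\Delta}{6\beta}\,\big((D+\nu)(D+\nu-1)G_0\big)(\bt(\bx)).
\]
Since $\lambda^n\rho_{(n),0}(\lambda\bx)=\alpha_n\Delta\,\lambda^\nu G_0(\lambda\bt(\bx))$, this is (\ref{key}).
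\end{proof}

\subsection{Error terms and spacing distributions}

\begin{lemma}\label{L4}
Let $f_N(z)=\sum_{d\ge0}g_d(1/N)z^d$, $N\ge1$, be entire functions, where $g_d$ is a polynomial of degree at most $d$. Suppose that for every $R$ there is a $C_R$ with $|f_N(z)|\le C_R$ for all $N$ and $|z|\le R$. Then collecting powers of $1/N$ gives an asymptotic expansion of $f_N$ with entire coefficients. On each disc, the error bound at each order depends only on the numbers $C_R$.
\end{lemma}

\begin{proof}
For a polynomial $g$ of degree at most $d$, with $d\ge1$, put $\|g\|=\sup_{N\ge1}|g(1/N)|$ and $g^*(h)=(g(h)-g(0))/h$. Since $|g(0)|\le\|g\|$, we have $|g^*(1/N)|\le4d\|g\|$ for $N\le2d$. For larger $N$, interpolate $g^*$ at the nodes $1/j$, $d\le j\le2d$. On $0\le h\le1/d$ the Lagrange basis satisfies
\[
\sum_{j}\prod_{i\ne j}\Big|\frac{j(ih-1)}{i-j}\Big|
\le\sum_{j=d}^{2d}\frac{(2d)^d}{(j-d)!\,(2d-j)!}=\frac{(4d)^d}{d!}\le(4e)^d .
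\]
Hence $\|g^*\|\le(16e)^d\|g\|$. Iterating $k$ times, the coefficient of $h^k$ in $g$ is at most $(16e)^{kd}\|g\|$ in modulus, and $g(1/N)$ differs from its first $k$ terms by at most $N^{-k}(16e)^{kd}\|g\|$. Cauchy's estimate gives $\|g_d\|\le C_RR^{-d}$ for every $R$, so these bounds can be summed against $|z|^d$.
\end{proof}

\begin{prop}\label{P4b}
For every even $\beta$ the expansions (\ref{exp}) hold, and their first corrections are given by (\ref{main}) and (\ref{key}).
\end{prop}

\begin{proof}
H\"older's inequality and periodicity give $|G(\bt)|\le G(\mathbf 0)=1$ for real $\bt$. In each variable $e^{i\epsilon t_a}$, the function $G$ is a Laurent polynomial with exponents between $-N$ and $N$. The maximum principle therefore gives $|G(\bt)|\le\exp(\pi\sum_a|{\rm Im}\,t_a|)$. Also $0\le B_n\le1$ and $(\kappa k)!/(\kappa n+\kappa k)!\le1/n!$. So (\ref{rhoG}) shows that
\[
|\rho^N_{(n)}(\bx)|\le C^{n^2}/(n!)^n\qquad\text{for complex }|x_j|\le R,
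\]
with $C$ depending only on $\beta$ and $R$.

It follows that $\rho^N_{(n)}(z\bx)$, $\mathcal E^N(z;\xi)$ and $\mathcal P^N(z;\xi)$, the latter two defined by the right sides of (\ref{E}) and (\ref{P}), are entire in $z$ and bounded on discs, uniformly in $N$ and in bounded $\bx$ and $\xi$. By Proposition \ref{P4a}, their coefficients of $z^d$ are even polynomials in $1/N$ of degree at most $d$. Lemma \ref{L4} gives (\ref{exp}), and Proposition \ref{P4a} gives (\ref{key}). Each power of $s$ in (\ref{E}) and (\ref{P}) involves only finitely many $n$, so (\ref{key}) implies (\ref{sum}) coefficient by coefficient. This is (\ref{main}).
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{Ao87}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{BBLM06}
E.~Bogomolny, O.~Bohigas, P.~Leboeuf and A.G.~Monastra, \emph{On the spacing distribution of the Riemann zeros: corrections to the asymptotic result}, J. Phys. A \textbf{39} (2006), 10743--10754.

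\bibitem{Bo16}
F.~Bornemann, \emph{A note on the expansion of the smallest eigenvalue distribution of the LUE at the hard edge}, Ann. Appl. Probab. \textbf{26} (2016), 1942--1946.

\bibitem{Bo24}
F.~Bornemann, \emph{Asymptotic expansions of the limit laws of Gaussian and Laguerre (Wishart) ensembles at the soft edge}, arXiv:2403.07628.

\bibitem{BFM17}
F.~Bornemann, P.J.~Forrester and A.~Mays, \emph{Finite size effects for spacing distributions in random matrix theory: circular ensembles and Riemann zeros}, Stud. Appl. Math. \textbf{138} (2017), 401--437.

\bibitem{Dy62}
F.J.~Dyson, \emph{Statistical theory of the energy levels of complex systems III}, J. Math. Phys. \textbf{3} (1962), 166--175.

\bibitem{Dy70}
F.J.~Dyson, \emph{Correlations between eigenvalues of a random matrix}, Comm. Math. Phys. \textbf{19} (1970), 235--250.

\bibitem{EC16}
I.S.~Eli\"ens and J.-S.~Caux, \emph{General finite-size effects for zero-entropy states in one-dimensional quantum integrable models}, arXiv:1608.00378.

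\bibitem{Fo92}
P.J.~Forrester, \emph{Selberg correlation integrals and the $1/r^2$ quantum many-body system}, Nucl. Phys. B \textbf{388} (1992), 671--699.

\bibitem{Fo10}
P.J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

\bibitem{FM15}
P.J.~Forrester and A.~Mays, \emph{Finite-size corrections in random matrix theory and Odlyzko's dataset for the Riemann zeros}, Proc. R. Soc. A \textbf{471} (2015), 20150436.

\bibitem{FRS26}
P.J.~Forrester, A.A.~Rahman and B.-J.~Shen, \emph{Edge density expansions for the classical Gaussian and Laguerre ensembles}, arXiv:2603.22974.

\bibitem{FS25}
P.J.~Forrester and B.-J.~Shen, \emph{Finite size corrections in the bulk for circular $\beta$ ensembles}, arXiv:2505.09865.

\bibitem{JMMS80}
M.~Jimbo, T.~Miwa, Y.~M\^ori and M.~Sato, \emph{Density matrix of an impenetrable Bose gas and the fifth Painlev\'e transcendent}, Physica D \textbf{1} (1980), 80--158.

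\bibitem{Ka93}
J.~Kaneko, \emph{Selberg integrals and hypergeometric functions associated with Jack polynomials}, SIAM J. Math. Anal. \textbf{24} (1993), 1086--1110.

\bibitem{LMZ26}
J.~Liu, Q.~Mao and L.~Zhang, \emph{Edgeworth expansions of extreme eigenvalue distributions for random unitary ensembles}, arXiv:2609.39169.

\bibitem{Me04}
M.L.~Mehta, \emph{Random matrices}, 3rd ed., Elsevier, 2004.

\bibitem{Ni25}
S.M.~Nishigaki, \emph{Distributions of consecutive level spacings of circular unitary ensemble and their ratio: finite-size corrections and Riemann $\zeta$ zeros}, arXiv:2507.10193.

\end{thebibliography}

\end{document}
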